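\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\Xx}{{\mathcal X}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\rT}{{\rm T}}
\newcommand{\rB}{{\rm B}}
\newcommand{\rd}{{\rm d}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\less}{\smallsetminus}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\half}{\tfrac12}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}
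\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title[The virtual fundamental class with 2 inverted]{Kuranishi atlases with isotropy:\\ the virtual fundamental class with $2$ inverted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDuff and Wehrheim regularize an oriented Kuranishi atlas by a weighted branched manifold and a rational \v Cech homology class. Under the same hypotheses, and so without any complex structure, we construct a virtual moduli cycle that is a smooth manifold with a single weight $2^{-k}$, and a virtual fundamental class in oriented bordism with coefficients in $\Z[\frac12]$. If all stabilizers have odd order, no denominators are needed. These coefficient rings are optimal. The main step is to split oriented bordism off derived orbifold bordism after inverting $2$. After completion at an odd prime we obtain a multiplicative splitting.
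\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A Kuranishi atlas describes a compact space $X$ locally by quotients $s_I^{-1}(0)/\Ga_I$, where $s_I:U_I\to E_I$ is a smooth map that is equivariant under a finite group. By \cite[Theorem~A]{MW}, an oriented atlas determines a cobordism class of weighted branched manifolds and a class in $\check H_d(X;\Q)$. The weights are multiples of $1/|\Ga_I|$, so every prime dividing the order of a stabilizer can appear in a denominator.

This paper determines which denominators are unavoidable. We write $\Om_*$ for oriented bordism and $\check\Om_*$ for its \v Cech extension. Atlases and cobordisms are those of \cite{MW}; in particular they are smooth and additive.

\medskip\noindent{\bf Theorem A.} {\it
Let $\Kk$ be an oriented weak Kuranishi atlas of dimension $d$ on a compact metrizable space $X$, and put $\La=\Z[\half]$. One can assign to $\Kk$
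\begin{itemize}
\item a {\bf virtual moduli cycle (VMC)} in $\Om_d\otimes\La$, represented by a closed oriented smooth manifold with one constant weight $2^{-k}$,
\item a {\bf virtual fundamental class (VFC)} in $\check\Om_d(X;\La)$, and hence in $\check H_d(X;\La)$.
\end{itemize}
Both are invariants of the cobordism class of $\Kk$. If $X$ is cut out transversely and has trivial stabilizers, they are the manifold $X$ and its fundamental class. For atlases and cobordisms whose stabilizers all have odd order, the same holds with $\La=\Z$.}
\medskip

Theorem~\ref{thm:main} gives the precise form. To state its optimality, let $\Ff$ be a nonempty class of finite groups closed under isomorphisms and subgroups, and let $A$ be a commutative ring. An {\bf $A$-valued count} for $\Ff$ assigns an element of $A$ to each oriented $0$-dimensional atlas with stabilizers in $\Ff$. We require it to be invariant under isomorphism, under restriction of charts to neighbourhoods of their zero sets, and under cobordisms with stabilizers in $\Ff$. It must also be additive when $X$ is split into open and closed pieces, and count transverse zeros with trivial stabilizer by their signs.

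\medskip\noindent{\bf Theorem B.} {\it
An $A$-valued count for $\Ff$ exists if and only if $2$ is invertible in $A$ or every group in $\Ff$ has odd order.}
\medskip

Both results rest on a statement about the bordism theory $h_*$ of oriented derived orbifolds, whose definition is recalled in \S\ref{ss:bord}.

\medskip\noindent{\bf Theorem C.} {\it
Let $Y$ range over finite CW complexes.
\begin{enumerate}
\item[(i)] There is an $\Om_*$-linear transformation of homology theories
$$\theta:h_*(Y)\to\Om_*(Y)\otimes\Z[\half]$$
that sends each manifold to its own class. If only stabilizers of odd order are allowed, there is one with values in $\Om_*(Y)$.
\item[(ii)] For each odd prime $p$ there is such a transformation $\theta_p:h_*(Y)\to\Om_*(Y)\otimes\Z_p$ with $\theta_p(x\times x')=\theta_p(x)\times\theta_p(x')$. The same holds at every prime for stably complex derived orbifolds and complex bordism.
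\end{enumerate}}
\medskip

The closest earlier results all require complex structures. Following Fukaya--Ono \cite{FO} and Parker \cite{Pa}, Bai and Xu \cite{BX} construct integral, multiplicative homology classes for {\it normally complex} derived orbifolds, in which the directions normal to the isotropy strata carry compatible complex structures. Abouzaid and Bai \cite{AB} add resolution of singularities. They obtain manifolds from normally complex derived orbifolds and prove the integral analogue of Theorem~C(i) for complex bordism. They also point out that the naive oriented analogue fails over $\Z$ and that their method is not multiplicative, and they ask whether the complex splitting can be made $E_\infty$. An oriented atlas need not be normally complex, even if its stabilizers have odd order. Theorems~A and~C(i) remove that hypothesis at the least possible cost. Theorem~C(ii) gives multiplicativity at the level of $p$-completed homology theories. Our proofs use neither \cite{BX} nor \cite{AB}.

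The new class is not a lift of the rational class of \cite{MW}. No such lift exists, since the rational class of $\pt/\Z_3$ (with $\Z_3$ the cyclic group) is $\frac13$. Our construction is not explicit: it depends on an ultrafilter and on a sequence of rational approximations, which are chosen once for all atlases. We do not know whether the transformation in Theorem~C(i) can itself be made multiplicative.

\subsection{Outline of the construction}

\begin{itemize}
\item In \S\ref{ss:global} we replace an atlas by one {\bf global chart}, using Pardon's theorem \cite{P1} on vector bundles over orbispaces. Global charts in this sense were constructed for moduli of curves in \cite{AMS1}, and their existence for derived orbifolds is noted in \cite{P1}. McDuff \cite{Mc} gives a single model for an atlas, but with a branched domain. We include a proof for the weak atlases of \cite{MW}.

\item In \S\ref{ss:sect} we show that rationally the top isotropy stratum of a chart is detected by Chern numbers, and that groups of even order contribute nothing. The method is that of Conner--Floyd \cite{CF}, which Druschel \cite{Dr} and \'Angel \cite{An} applied to orbifolds.

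\item In \S\ref{ss:local} we recall the virtual class in $K(n)$-local bordism, where $K(n)$ is Morava K-theory. It comes from the duality theorems of \cite{GS,HS,Ch} and was introduced to symplectic topology in \cite{ABl,AMS1,AMS2}. The idea of taking $n$ large in order to recover ordinary homology or bordism is also from those papers.

\item In \S\ref{ss:limit} we take a limit of these classes as $n\to\infty$. This gives $\theta_p$.

\item The $\theta_p$ for different primes do not agree with a common rational class. In \S\ref{ss:patch} we correct them by contributions from fixed loci, one group order at a time, until they do. The arithmetic square then yields $\theta$. Theorems~A and~B follow in \S\ref{ss:VFC}.
\end{itemize}

\section{Global charts and their fixed loci}

Orbifolds are smooth and Hausdorff, but need not be effective. Their dimension may vary between components. A subset of an orbifold $T$ is a subset of its coarse space with the induced stack structure, and $\rB T$ is the classifying space. Thus $\rB T=EG\times_GP$ if $T=[P/G]$.

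\subsection{Derived orbifold bordism}\label{ss:bord}

We use the following parts of \cite[Theorem~1.1, Corollaries~1.3, 1.4]{P1}.

\begin{theorem}[Pardon]\label{thm:P}
Every compact orbispace carries a complex vector bundle of positive rank whose fibers are multiples of the regular representations of the stabilizers. An orbifold of bounded dimension, with stabilizers of bounded order, has the form $[P/U(n)]$ for a manifold $P$. Every vector bundle of bounded rank on a suborbifold of it embeds in the restriction of a bundle on the whole orbifold.
\end{theorem}

\begin{defn}
A {\bf global chart} $D=(T,E,s)$ of dimension $d$ consists of an orbifold $T$, possibly with boundary, a vector bundle $E\to T$, and a smooth section $s$ with compact zero set, such that $\tau_D:=\rT T-E$ has rank $d$. It is {\bf closed} if $\partial T=\emptyset$, and {\bf oriented} if $\tau_D$ is oriented. A {\bf restriction} replaces $T$ by a neighbourhood of $s^{-1}(0)$. The {\bf stabilization} by a bundle $W\to T$ is the chart $(W,E\oplus W,s\oplus{\rm id})$.

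We denote by $h_d(Y)$ the group of closed oriented charts of dimension $d$ with a continuous map $T\to Y$, modulo restriction, stabilization and bordism.
\end{defn}

After a restriction, Theorem~\ref{thm:P} applies to $T$. Let $h^m_*$ be the version of $h_*(\pt)$ in which charts and bordisms have stabilizers of order at most $m$. Let $h_*^{m,m-1}$ be the corresponding bordism group of charts with boundary, where the stabilizers on the boundary have order less than $m$. Derived bordism is a homology theory on pairs of orbispaces \cite{P2}: the classical proof applies, because Theorem~\ref{thm:P} lets one extend stabilizations before gluing. In particular $h_*$ is a homology theory, and there are exact sequences
\begin{equation}\label{eq:les}
\cdots\to h_d^{m-1}\to h_d^m\to h_d^{m,m-1}\to h^{m-1}_{d-1}\to\cdots .
\end{equation}
By transversality, a chart with trivial stabilizers is equivalent to the manifold cut out by a generic perturbation of $s$. Thus $h^1_*=\Om_*$.

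We treat two cases at once. In the {\bf general case} all stabilizers are allowed and $\La=\Z[\half]$. In the {\bf odd case} all charts and bordisms have stabilizers of odd order and $\La=\Z$. We keep the letter $h$ in both.

\begin{defn}
A {\bf linear transformation} with coefficients in a ring $A$ is a natural family of homomorphisms $f:h_d(Y)\to\Om_d(Y)\otimes A$ such that $f(x\times y)=f(x)\times y$ for all $x\in h_*(Y)$ and $y\in\Om_*(Y')$.
\end{defn}

\begin{rmk}\label{rmk:lin}\rm
(i) Reduced groups are natural summands of unreduced ones, and suspension is induced by the product with $[S^1]\in\Om_1(S^1)$. Hence a linear transformation is a transformation of homology theories.

(ii) If $A$ is a $\Q$-algebra, $f$ is determined by its values for $Y=\pt$. Indeed, $h_*(\pt)\otimes\pi_*^s(Y_+)\to h_*(Y)$ is a rational isomorphism, so $h_*(Y)\otimes\Q$ is spanned by products of charts with framed manifolds over $Y$. \hfill$\Diamond$
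\end{rmk}

\subsection{From an atlas to a global chart}\label{ss:global}

Let $\Kk$ be a weak atlas with charts $(U_I,E_I,\Ga_I,s_I,\psi_I)$ and footprints $F_I=\bigcap_{i\in I}F_i$, as in \cite[\S2]{MW}. Recall that $E_I=\prod_{i\in I}E_i$. Put $\Uu_I=[U_I/\Ga_I]$ and identify its zero set with $F_I$.

For $I\subset J$, the inverse of the covering map $\rho_{IJ}$ defines an embedding $\phi_{IJ}$ of a neighbourhood of $F_J$ in $\Uu_I$ into $\Uu_J$. It intertwines the sections. The index condition gives
\begin{equation}\label{eq:index}
\im\phi_{IJ}=s_J^{-1}(E_I),\qquad E_I+\im\rd s_J=E_J\qquad\text{near }F_J .
\end{equation}
The weak cocycle condition gives $\phi_{JK}\phi_{IJ}=\phi_{IK}$ near $F_K$. These isomorphisms of orbifold maps are coherent, since they come from identities between the covering maps. In particular the zero sets glue to a compact orbispace $\Xx$ with coarse space $X$. We use only germs along $\Xx$, so the atlas need not be tamed.

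\begin{prop}\label{prop:global}
An oriented weak atlas $\Kk$ on $X$ gives rise to a closed oriented global chart $D_\Kk$ of the same dimension with zero set $\Xx$. Any two charts obtained in this way are related by restriction, stabilization and bordisms with zero set $[0,1]\times\Xx$. An oriented weak Kuranishi cobordism gives a bordism between such charts for its two boundary atlases.
\end{prop}

\begin{proof}
\step1 {\it Smooth objects on $\Kk$.}
Choose compact sets $C_i\subset F_i$ whose interiors cover $X$, and put $I(x)=\{i\mid x\in C_i\}$. Then $I(y)\subset I(x)$ for $y$ near $x$. A {\bf smooth function on $\Kk$} assigns to each $x\in X$ a germ at $x$ of a smooth function on $\Uu_{I(x)}$. We require that, for $y$ near $x$, the germ at $y$ is the pullback under $\phi_{I(y)I(x)}$ of a representative of the germ at $x$. Smooth bundles and bundle maps are defined in the same way, also over open subsets of $X$. For example, $E_i$ is a smooth bundle over $\Int C_i$.

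A bump function on $\Uu_{I(x)}$ with small support near $x$ extends by zero to a smooth function on $\Kk$. So there are smooth partitions of unity. It follows that a continuous section over $\Xx$ of a smooth bundle can be approximated by smooth sections, uniformly on compact sets.

Every vector bundle $W$ on $\Xx$ underlies a smooth bundle. To see this, cover $X$ by compact sets $A_1,\dots,A_r$, near each of which $W$ comes from a representation of a local group and so has a smooth model. Suppose that $W$ has a smooth model near $A_1\cup\dots\cup A_{a-1}$. Near the intersection of this set with $A_a$, approximate the continuous isomorphism between the two models by a smooth one, and glue. Nearby clutching maps give isomorphic bundles, so this completes the inductive step.

\step2 {\it A global obstruction bundle.}
There are a smooth Hermitian bundle $\Ww$ on $\Kk$, on whose fibers the stabilizers act faithfully, and smooth real linear maps $\la_i:\Ww\to E_i$ such that, with $\la=\sum_i\la_i$,
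\begin{enumerate}
\item[(a)] the support of $\la_i$ is a compact subset of $\Int C_i$;
\item[(b)] for each $x\in X$ the image of $\la(x)$ contains $E_i$ for some $i\in I(x)$.
\end{enumerate}
Indeed, let $W$ be a smoothing of the bundle in Theorem~\ref{thm:P}. If $x\in\Int C_i$, some $W_x^{\oplus k}$ surjects equivariantly onto $E_i$. Extend this surjection near $x$ and cut it off. Finitely many of the resulting neighbourhoods cover $X$, and we use a separate summand of $\Ww$ for each.

\step3 {\it Local thickenings.}
Let $n$ be the rank of $\Ww$ and $G=U(n)$. For $x\in X$ put
$$
P_x=\bigl\{(u,e,w)\ \big|\ u\in\Uu_{I(x)},\ e\text{ a unitary frame of }\Ww_u,\ w\in\C^n,\ s_{I(x)}(u)=\la(u)e(w)\bigr\},
$$
regarded as a germ along the $G$-orbit where $u=x$ and $w=0$. Since $\Ww$ is faithful, its frame bundle is a manifold. By (b) and \eqref{eq:index} the equation is transverse. So $P_x$ is a germ of a $G$-manifold.

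By (a), the germ of $\la_i$ at $x$ vanishes unless $x\in\Int C_i$, and in that case $i\in I(y)$ for all $y$ near $x$. Hence, for such $y$, every point of $P_x$ has $s_{I(x)}(u)\in E_{I(y)}$. By \eqref{eq:index}, the map $\phi_{I(y)I(x)}$ therefore identifies $P_y$ with the germ of $P_x$ at $y$. These identifications satisfy the cocycle condition. The loci $\{w=0\}$ fit together to form the frame bundle $Z$ of $\Ww$ over $\Xx$, which is a compact $G$-space with $Z/G=X$.

\step4 {\it Gluing.}
Near $x$, the frame bundle over $\Uu_{I(x)}$ has an equivariant embedding $\iota$ into a representation of $G$. Let $\beta$ be a bump function that equals $1$ near $x$ and is supported in the domain of $\iota$. Then $(\beta\iota,\beta)$ is a smooth equivariant map on the frame bundle over $\Kk$. Take finitely many of these maps, such that the interiors of the sets $\{\beta=1\}$ cover $X$, and add the coordinate $w$. We obtain compatible equivariant maps from all $P_x$ to a single representation $\V$. They embed $Z$ and each germ $P_x$.

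The images of the $P_x$ form a section, over the closed subset $X\subset\V/G$, of the sheaf of germs of invariant submanifolds of $\V$. A section of a sheaf of sets over a closed subset of a metrizable space extends to a neighbourhood \cite[II.3.3.1]{Go}. So there is a $G$-manifold $P\supset Z$ with germs $P_x$, and its germ along $Z$ is unique. After shrinking, $P$ has finite stabilizers and $w^{-1}(0)=Z$. Set
$$
T=[P/G],\qquad D_\Kk=\bigl(T,\,[P\times\C^n/G],\,w\bigr).
$$
Along $\Xx$ we have exact sequences
$$
0\to\rT T\to\rT\Uu_I\oplus\Ww\xrightarrow{\ \rd s_I-\la\ }E_I\to0 .
$$
They identify $\det\tau_{D_\Kk}$ with $\det\rT\Uu_I\otimes(\det E_I)^*$, compatibly with the identification of the normal bundle of $\phi_{IJ}$ with $E_J/E_I$. This is the orientation bundle $\det(\Kk)$ of \cite[\S3.1]{MW}. Hence $D_\Kk$ is oriented after a further restriction.

\step5 {\it Cobordisms and independence of choices.}
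For a Kuranishi cobordism, (b) and \eqref{eq:index} also give transversality on the boundary. So the $P_x$ are manifolds with boundary. Step~4 applies once we add a boundary defining function to the coordinates. The data $(C_i,\Ww,\la)$ restrict to data of the same kind on both boundary atlases.

Now let $(\Ww,\la)$ and $(\Ww',\la')$ be two choices for the same sets $C_i$. The chart for $(\Ww\oplus\Ww',(\la,0))$ is the stabilization of the chart for $(\Ww,\la)$, and similarly for $(0,\la')$. The paths $(\la,t\la')$ and $(t\la,\la')$ for $t\in[0,1]$ satisfy (a) and (b). Applying the construction to $[0,1]\times\Kk$ gives the required bordisms.

Finally, let $C_i$ and $C_i'$ be two systems of compact sets. Choose data for the system $C_i\cup C_i'$ with $\la_i$ supported in $\Int C_i$. They restrict to data for the system $C_i$, and by \eqref{eq:index} the germs $P_x$ are unchanged. The same applies to $C_i'$, which finishes the proof.
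\end{proof}

\subsection{Fixed loci}\label{ss:sect}

Fix one group $\Ga$ in each isomorphism class of nontrivial groups of odd order. No nontrivial irreducible complex representation of $\Ga$ is isomorphic to its conjugate. Choose a set $\Rr=\Rr(\Ga)$ containing one member of each conjugate pair.

For an oriented chart $D=(T,E,s)$, let $I_\Ga T$ be the orbifold of pairs $(x,\varphi)$ with $x\in T$ and $\varphi:\Ga\to\Aut(x)$ injective. The pullbacks of $\rT T$ and $E$ to $I_\Ga T$ carry fiberwise actions of $\Ga$, and
\begin{equation}\label{eq:split}
\tau_D=(\rT I_\Ga T-E^\Ga)+\sum_{\rho\in\Rr}\nu_\rho\otimes_\C\rho,\qquad
\nu_\rho={\rm Hom}_\Ga(\rho,\tau_D\otimes\C).
\end{equation}
The center $Z(\Ga)$ lies in every stabilizer of $I_\Ga T$ and acts trivially on $\rT I_\Ga T$ and $E^\Ga$. Dividing it out gives a chart $D_\Ga=(T_\Ga,E^\Ga,s)$. If $T=[P/G]$, then
$$
T_\Ga=\bigsqcup_{[\varphi]}\ \bigl[\,P^{\varphi(\Ga)}\big/\bigl(C_G(\varphi(\Ga))/\varphi(Z(\Ga))\bigr)\bigr],
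$$
where $[\varphi]$ runs over the conjugacy classes of injections $\Ga\to G$. The chart $D_\Ga$ is oriented by \eqref{eq:split}, because the last sum there is complex.

The virtual bundles $\nu_\rho$ need not descend to $T_\Ga$, because $Z(\Ga)$ acts on them by a character. However, the Adams operation $\psi^{|\Ga|}$ is a polynomial in exterior powers that is homogeneous of degree $|\Ga|$. Therefore $\xi_\rho:=\psi^{|\Ga|}\nu_\rho$ does descend.

\begin{defn}
A {\bf label} $\al=(\Ga,r,c)$ consists of a group $\Ga$ as above, a tuple $r\in\Z^\Rr$, and a monomial $c$ in the Conner--Floyd Chern classes of a tuple of bundles indexed by $\Rr$. Its {\bf order} is $|\Ga|$ and its {\bf degree} is
$$e(\al)=2\sum_{\rho\in\Rr} r_\rho\dim_\C\rho+\deg c .$$
We write $D_\al$ for the part of $D_\Ga$ on which each $\nu_\rho$ has rank $r_\rho$, and $c_\al=c(\xi)\in MSO^*(\rB T_\Ga)$.
\end{defn}

The assignment $D\mapsto(D_\al,c_\al)$ respects restriction, stabilization, bordism and products with manifolds. It also preserves the odd case. Suppose that the stabilizers of $D$ have order at most $m$. Then $D_\al$ is empty if $\al$ has order greater than $m$. If $\al$ has order $m$, then $D_\al$ has trivial stabilizers. In that case we can cap $c_\al$ with the generic zero set of $D_\al$ and push forward to a point, obtaining
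$$\sigma_\al(D)\in\Om_{d-e(\al)} .$$
For a given $D$, only finitely many of these are nonzero.

\begin{prop}\label{prop:top}
Let $A$ be a $\Q$-algebra and $m\ge2$. Let $f:h^m_*\to\Om_*\otimes A$ be an $\Om_*$-linear map of degree zero that vanishes on the image of $h_*^{m-1}$. Then there are $a_\al\in\Om_{e(\al)}\otimes A$, indexed by the labels of order $m$, such that $f=\sum_\al a_\al\sigma_\al$. In particular $f=0$ if $m$ is even.
\end{prop}

\begin{proof}
\step1 {\it Generators of $h_*^{m,m-1}$.}
Let $D$ represent a class in this group. The points of $T$ whose stabilizer has order $m$ form a closed suborbifold $T_m$, disjoint from $\partial T$, whose coarse space is a manifold. Over $T_m$ write $E=E^0\oplus\nu^-$, where $E^0$ is the invariant part, and let $\nu^+$ be the normal bundle. The section $s|_{T_m}$ takes values in $E^0$. After a compactly supported perturbation of $s$ it is transverse to zero. Its zero set $\mathcal N$ is then a gerbe over a closed manifold $N$; that is, it is locally the product of $N$ with $[\pt/\Ga]$ for some $\Ga$ of order $m$.

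Extend the splitting of $E$ to a neighbourhood of $\mathcal N$. The $E^0$-component of $s$ is a submersion there. So we may identify this neighbourhood with one in $E^0\oplus\nu^+$, in such a way that this component is the $E^0$-coordinate. Cut $D$ along a small sphere bundle in $\nu^+$. Near its zero set, the outer piece has stabilizers of order less than $m$, so it does not contribute to the relative group. On the inner piece, scale the $\nu^-$-component of $s$ to zero and remove the stabilization by $E^0$. The zero set stays compact throughout. This shows that $D$ is equivalent to the {\bf disc chart}
$$
\bigl(\mathbb D(\nu^+),\ \nu^-,\ 0\bigr)
$$
on the closed disc bundle of $\nu^+\to\mathcal N$.

Conversely, consider any such gerbe with two bundles $\nu^\pm$ that have no nonzero invariant vectors, and with an orientation of $\rT N+\nu^+-\nu^-$. These data define a disc chart. Its class in $h_*^{m,m-1}$ depends only on their bordism class. The class is also unchanged if the same bundle $\eta$ is added to $\nu^+$ and $\nu^-$: deform the zero section to the tautological section of $\eta$ and destabilize.

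\step2 {\it Rationally, trivial gerbes suffice.}
We may assume that $N$ is connected. The gerbe is classified by a map from $N$ to $\rB\!\Aut(\rB\Ga)$, whose only nontrivial homotopy groups are $\pi_1=\Out\Ga$ and $\pi_2=Z(\Ga)$. Let $N'\to N$ be the homotopy fiber. Each of its own fibers is a finite union of spaces $K(Z(\Ga),1)$. So $N'\to N$ is surjective in rational homology with any twisted coefficients. It is therefore rationally surjective in bordism with orientations twisted by $\det\rT N$.

Hence a nonzero multiple of the identity of $N$ is bordant, in this twisted sense, to a map that lifts to $N'$. Pull back $\mathcal N$ and $\nu^\pm$ to the bordism. The gerbe is trivial at its other end.

\step3 {\it Trivial gerbes.}
Over $N\times[\pt/\Ga]$, the bundles $\nu^\pm$ are given by their multiplicity bundles. There is one for each nontrivial irreducible real representation $\rho$, and it is real, complex or quaternionic according to the type of $\rho$. By Step~1, only the differences $\nu_\rho$ of these bundles matter. Let $B_\Ga$ be the corresponding product of copies of $BO$, $BU$ and $BSp$. Disc charts define an $\Om_*$-linear map
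$$
\delta_\Ga:F_\Ga:=\bigoplus_r\Om_*(B_\Ga;w)\longrightarrow h_*^{m,m-1}.
$$
Here $r$ runs over the tuples of ranks for which $\Ga$ preserves the orientation, and the degree is shifted by the rank of $\nu^+-\nu^-$. Orientations are twisted by the sum $w$ of the classes $w_1(\nu_\rho)$, taken over the $\rho$ of real type and odd dimension. By Steps~1 and~2, the images of the maps $\delta_\Ga$ with $|\Ga|=m$ span $h_*^{m,m-1}\otimes\Q$.

Suppose that $m$ is even. The reduced regular representation of $\Ga$ has odd dimension, so it has an irreducible summand of odd dimension, which must be of real type. Thus $w$ restricts to $w_1$ on one factor $BO$. Since $BSO\to BO$ is a rational homology isomorphism, $H_*(BO;\Q^{w_1})=0$. The K\"unneth formula gives $F_\Ga\otimes\Q=0$.

If $m$ is odd, then $w=0$ and $F_\Ga=\bigoplus_{r\in\Z^\Rr}\Om_*(BU^\Rr)$, with even shifts.

In either case $h_*^{m,m-1}\otimes\Q$ is concentrated in even degrees. By \eqref{eq:les} and induction on $m$, so is $h_*^m\otimes\Q$. Hence $h_*^m\to h_*^{m,m-1}$ is rationally surjective, and $f$ descends to $h_*^{m,m-1}\otimes\Q$. This proves the proposition for even $m$.

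\step4 {\it Odd $m$.}
For a relative chart $D$, the chart $D_\Ga$ is closed and has trivial stabilizers. Its generic zero set, together with the ranks and stable classes of the $\xi_\rho$, defines a map $S_\Ga:h_*^{m,m-1}\to F_\Ga$.

For the disc chart of $x\in F_\Ga$ with base $N$, the orbifold $T_\Ga$ consists of one copy of $N$ for each $\gamma\in\Out\Ga$. That copy carries the data $\gamma x$ obtained from $x$ by twisting the action of $\Ga$ by $\gamma$. These data define the same oriented disc chart as $x$. Let $\Psi:F_\Ga\to F_\Ga$ be induced by $\psi^m$ on each factor $BU$; it is a rational isomorphism. We have shown that
$$
S_\Ga\delta_\Ga x=\Psi\sum_{\gamma\in\Out\Ga}\gamma x,\qquad \delta_\Ga(\gamma x)=\delta_\Ga x .
$$
Moreover $S_{\Ga'}\delta_\Ga=0$ if $\Ga'$ has order $m$ and is not isomorphic to $\Ga$. Since the images of the $\delta_\Ga$ span, it follows that
$$
\sum_{|\Ga|=m}|\Out\Ga|^{-1}\,\delta_\Ga\Psi^{-1}S_\Ga={\rm id}\qquad\text{on }h_*^{m,m-1}\otimes\Q .
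$$
Therefore $f=\sum_\Ga\ell_\Ga S_\Ga$ for certain $\Om_*$-linear maps $\ell_\Ga:F_\Ga\to\Om_*\otimes A$. The $\Om_*$-module $\Om_*(BU^\Rr)$ is free, with a basis dual to the monomials in the Conner--Floyd classes. The coordinates of $S_\Ga(D)$ in these bases are the $\sigma_\al(D)$. We take $a_\al$ to be the value of $\ell_\Ga$ on the basis element indexed by $\al$.
\end{proof}

\section{From global charts to the Virtual Fundamental Class}

\subsection{Localized virtual classes}\label{ss:local}

Let $M=MSO$, and let $L$ be one of the following localizations of spectra:
\begin{itemize}
\item rationalization;
\item $K(n)$-localization at an odd prime $p$, with $n\ge1$;
\item localization at $2$, which we use only in the odd case.
\end{itemize}
Put $\K=LM$. For $T'\subset T$ define
$$
\K_*(T,T')=\pi_*L(M\wedge\rB T/\rB T'),\qquad \K^*(T,T')=\K^*(\rB T,\rB T'),
$$
and similarly $M^*(T,T')=M^*(\rB T,\rB T')$. For finite complexes these are the usual groups. The following consequence of orbifold duality \cite{Ch,AMS1} is proved in Appendix~\ref{app}.

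\begin{prop}\label{prop:mu}
To each oriented $m$-dimensional orbifold $T$ without boundary, and each compact $C\subset T$, one can assign a class $\mu_C\in\K_m(T,T\less C)$ with the following properties.
\begin{enumerate}
\item[(i)] It is compatible with shrinking $C$ and with replacing $T$ by a neighbourhood of $C$.
\item[(ii)] If $j:T'\to T$ is the inclusion of a closed subset that is an oriented suborbifold, the cap product with the normal Thom class satisfies $j^!\mu_C=\mu_{C\cap T'}$.
\item[(iii)] $\mu_{C\times C'}=\mu_C\times\mu_{C'}$.
\item[(iv)] For a manifold it is the usual fundamental class along $C$.
\end{enumerate}
\end{prop}

Let $D=(T,E,s)$ be a closed oriented chart of dimension $d$ with a map $g:T\to Y$, and let $c\in M^k(T)$. Write its stabilization by $E$ as
$$
D^+=(T^+,E\otimes\C,s^+),\qquad s^+(x,e)=s(x)+ie,
$$
where $T^+$ is the total space of $E$. Then $\rT T^+=\tau_D+E\otimes\C$ is oriented. Let $u$ be the Thom class of $E\otimes\C$ and $Z$ the zero set of $s^+$. We define
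$$
\langle D;c\rangle=g_*\bigl((c\cup (s^{+})^*u)\cap\mu_Z\bigr)\in\K_{d-k}(Y).
$$

\begin{lemma}\label{le:vfc}
The class $\langle D;c\rangle$ is additive under disjoint unions, natural in $Y$, and multiplicative under products. It is invariant under restriction, stabilization, and bordisms over which $c$ extends. If $D$ has trivial stabilizers, it is the image of $g_*(c\cap[N])\in\Om_{d-k}(Y)$, where $N$ is the generic zero set.
\end{lemma}

\begin{proof}
Additivity, naturality and restriction are immediate, and products follow from Proposition~\ref{prop:mu}(iii). Stabilizing $D$ by $W$ stabilizes $D^+$ by the complex bundle $W\otimes\C$. Invariance then follows from (ii), applied to the zero section.

Given a bordism, attach open external collars. Choose a function $t$ that identifies these collars with $(-\infty,0]$ and $[1,\infty)$ and maps the interior of the bordism to $(0,1)$. Use $\mu_C$ with $C=Z\cap t^{-1}[-1,2]$, and push forward by $(g,t)$. This gives an element of
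$$\K_{d+1-k}\bigl(Y\times(\R,\R\less[-1,2])\bigr)\cong\K_{d-k}(Y).$$
By (ii), applied to the hypersurfaces $t=0$ and $t=1$, it equals the class of either end.

The last claim follows from these invariance properties and (iv).
\end{proof}

When $L$ is rationalization, we denote this class by $\theta_0(D;c)\in\Om_*(Y)\otimes\Q$. When $L$ is localization at $2$, we denote its image in $\Om_*(Y)\otimes\Z_2$ by $\theta_2(D;c)$.

\subsection{The limit of infinite height}\label{ss:limit}

Fix an odd prime $p$. Write $\K_n$ and $\langle D;c\rangle_n$ for the objects above at height $n$. The ring $R=\Om_*\otimes\Z_{(p)}$ is polynomial. Its generators can be chosen to include the classes $v_j$ of degree $2(p^j-1)$. Put $I_n=(p,v_1,\dots,v_{n-1})$. Since $M_{(p)}$ is a sum of suspensions of $BP$, the standard description of $K(n)$-localization \cite[\S2]{Ho} gives
$$
\pi_*\K_n=R[v_n^{-1}]^\wedge_{I_n},
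$$
with the completion taken degreewise.

This ring is flat over $R$. Indeed, $R[v_n^{-1}]$ is an increasing union of Noetherian subrings that contain $p,v_1,\dots,v_{n-1}$ and over which it is free. The completion of a free module over a Noetherian ring is flat, and flatness passes to the union. Hence, for finite $Y$,
\begin{equation}\label{eq:flat}
(\K_n)_*(Y)=\pi_*\K_n\otimes_{\Om_*}\Om_*(Y).
\end{equation}

For $k\ge1$, let $J_{k,n}\subset R$ be the ideal generated by $p^k$ and all monomials of degree greater than $k$ in the generators other than $v_n$.

\begin{lemma}\label{le:approx}
Fix $Y$, $d$ and $k\ge\max(d,1)$. For all large $n$, the natural map
$$
\Om_d(Y)/p^k\longrightarrow\bigl((\K_n)_*(Y)\big/J_{k,n}(\K_n)_*(Y)\bigr)_d
$$
is bijective.
\end{lemma}

\begin{proof}
The ideal $J_{k,n}$ contains a power of $I_n$. So by \eqref{eq:flat}, the target is the degree $d$ part of $\Om_*(Y)\otimes_{\Om_*}Q[v_n^{\pm1}]$, where $R/J_{k,n}=Q[v_n]$. The ring $Q$ is concentrated in degrees $0,\dots,k$.

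Since $R$ is coherent and $Y$ is finite, $\Om_*(Y)_{(p)}$ is a finitely presented $R$-module. Take a presentation with generators and relations in degrees between $0$ and $b$. The degree $d$ part of its tensor product with a graded $R$-algebra involves only the degrees $d-b,\dots,d$ of that algebra. If $|v_n|>k+b+|d|$, the map $R/p^k\to Q[v_n^{\pm1}]$ is bijective in those degrees.
\end{proof}

Fix a nonprincipal ultrafilter on the positive integers. Suppose that $\langle D;c\rangle_n$ has degree $d$. For fixed $k\ge\max(d,1)$ and large $n$, Lemma~\ref{le:approx} turns it into an element of the {\it finite} set $\Om_d(Y)/p^k$. Take the limit of these elements along the ultrafilter. Since $J_{k+1,n}\subset J_{k,n}$, the limits for different $k$ are compatible. They define
$$
\theta_p(D;c)\in\varprojlim_k\Om_d(Y)/p^k=\Om_d(Y)\otimes\Z_p .
$$

\begin{prop}\label{prop:p}
The classes $\theta_p(D;c)$ have all the properties listed in Lemma~\ref{le:vfc}.
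\end{prop}

\begin{proof}
Each property involves finitely many complexes and degrees. Fix $k$ larger than these degrees. For all large $n$, Lemma~\ref{le:approx} applies to all of them, and the property holds modulo $p^k$ by Lemma~\ref{le:vfc}. For products, note that if $x\equiv y$ and $x'\equiv y'$ modulo $J_{k,n}$, then
$$
x\times x'-y\times y'=(x-y)\times x'+y\times(x'-y')\equiv0 .
$$
An identity in a finite set that holds for all large $n$ passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~C\,{\rm(ii)}]
Put $\theta_p(D)=\theta_p(D;1)$. It is multiplicative and sends manifolds to their own classes, so it is also a linear transformation.

In the complex case take $M=MU$ and any prime $p$. A stable complex structure on $\tau_D$ gives an $MU$-Thom class for $\rT T^+=\tau_D+E\otimes\C$. Orientations enter \S\ref{ss:local} and Appendix~\ref{app} only through such Thom classes. The facts about $R$ used above hold for $\pi_*MU_{(p)}$ at every prime. So the same proof applies.
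\end{proof}

\subsection{Patching the primes}\label{ss:patch}

Let $\widehat\La=\prod_p\Z_p$, where $p$ runs over the primes that are not invertible in $\La$, and put $\A=\widehat\La\otimes\Q$. Then $\A=\Q+\widehat\La$ and $\Q\cap\widehat\La=\La$. Since $\A$ is flat over $\Z$, the sequence
\begin{equation}\label{eq:square}
0\to\Om_d(Y)\otimes\La\to\bigl(\Om_d(Y)\otimes\widehat\La\bigr)\oplus\bigl(\Om_d(Y)\otimes\Q\bigr)\to\Om_d(Y)\otimes\A\to0
\end{equation}
is exact, where the last map is the difference. The group $\Om_d(Y)$ is finitely generated. So the classes $\theta_p(D;c)$, including $\theta_2(D;c)$ in the odd case, combine to
$$\widehat\theta(D;c)\in\Om_*(Y)\otimes\widehat\La .$$

\begin{proof}[Proof of Theorem~C\,{\rm(i)}]
We construct linear transformations $f_m$ with coefficients in $\widehat\La$, and $g_m$ with coefficients in $\Q$, such that:
\begin{enumerate}
\item[(a)] $f_m$ and $g_m$ induce the same map $h^m_*\to\Om_*\otimes\A$;
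\item[(b)] for $m\ge2$, $f_m=f_{m-1}$ and $g_m=g_{m-1}$ on every chart over any $Y$ whose stabilizers have order less than $m$.
\end{enumerate}
Start with $f_1(D)=\widehat\theta(D;1)$ and $g_1(D)=\theta_0(D;1)$. Both send manifolds to their own classes, so (a) holds.

Suppose that $f_{m-1}$ and $g_{m-1}$ are given. By Proposition~\ref{prop:top} with $A=\A$,
$$
f_{m-1}-g_{m-1}=\sum_\al a_\al\sigma_\al\quad\text{on }h_*^m,
$$
where $\al$ runs over the labels of order $m$ and $a_\al\in\Om_{e(\al)}\otimes\A$. Write $a_\al=u_\al+q_\al$ with $u_\al\in\Om_{e(\al)}\otimes\widehat\La$ and $q_\al\in\Om_{e(\al)}\otimes\Q$. For an arbitrary chart $D$ over $Y$, put
\begin{align*}
f_m(D)&=f_{m-1}(D)-\sum_\al u_\al\,\widehat\theta(D_\al;c_\al),\\
g_m(D)&=g_{m-1}(D)+\sum_\al q_\al\,\theta_0(D_\al;c_\al).
\end{align*}
These sums are finite. Only finitely many pairs $(\Ga,r)$ occur on the compact zero set of $D$. For each of them, all but finitely many monomials give a class in a bordism group of negative degree.

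By \S\ref{ss:sect}, Lemma~\ref{le:vfc} and Proposition~\ref{prop:p}, each summand is a linear transformation. It vanishes if the stabilizers of $D$ have order less than $m$, which proves (b). If they have order at most $m$ and $Y=\pt$, then $D_\al$ has trivial stabilizers. In that case $\widehat\theta(D_\al;c_\al)$ and $\theta_0(D_\al;c_\al)$ both equal $\sigma_\al(D)$. Therefore
$$
f_m-g_m=\sum_\al(a_\al-u_\al-q_\al)\,\sigma_\al=0\quad\text{on }h^m_*,
$$
which proves (a).

Every element of $h_*(Y)$ is represented by a chart with stabilizers of bounded order. So by (b), the sequences $f_m$ and $g_m$ are eventually constant on each element. Their limits $f$ and $g$ are linear transformations that send manifolds to their own classes. By (a), they agree in $\Om_*(Y)\otimes\A$ for $Y=\pt$. By Remark~\ref{rmk:lin}(ii), they then agree for all $Y$. By \eqref{eq:square}, the pair $(f,g)$ is a linear transformation $\theta$ with coefficients in $\La$, and $\theta$ sends manifolds to their own classes.
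\end{proof}

\subsection{Construction of the VMC and VFC}\label{ss:VFC}

Fix $\theta$ once and for all, in both the general and the odd case. For a compact metrizable space $X$, define
$$
\check\Om_d(X;\La)=\varprojlim_{g:X\to Y}\Om_d(Y)\otimes\La ,
$$
where the limit runs over homotopy classes of maps to finite complexes. The Thom homomorphism maps this group to \v Cech homology $\check H_d(X;\La)$.

Let $\Kk$ be an oriented weak atlas of dimension $d$ on $X$. Any map $g:X\to Y$ extends to a neighbourhood of $X$ in the orbifold of $D_\Kk$. Two extensions are homotopic on a smaller neighbourhood. So $g$ determines a class $[D_\Kk,g]\in h_d(Y)$, and this class is natural in $Y$.

\begin{defn}
The {\bf virtual fundamental class} of $\Kk$ is
$$
[X]^{\rm vir}_\Kk=\bigl(\theta[D_\Kk,g]\bigr)_{g:X\to Y}\in\check\Om_d(X;\La).
$$
Its {\bf virtual moduli cycle} is the component for $Y=\pt$.
\end{defn}

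\begin{theorem}\label{thm:main}
In both the general and the odd case, the following hold.
\begin{enumerate}
\item[(i)] The class $[X]^{\rm vir}_\Kk$ does not depend on the choice of $D_\Kk$. Each of its components is represented by a closed oriented smooth manifold over $Y$ with a constant weight $2^{-k}$. In the odd case the weight is $1$.
\item[(ii)] Let $\Kk$ be an oriented weak Kuranishi cobordism on a compact collared cobordism $X^{01}$. Then the virtual classes of $\partial^0\Kk$ and $\partial^1\Kk$ have the same image in $\check\Om_d(X^{01};\La)$. In particular their virtual moduli cycles agree. If $X^{01}=[0,1]\times X$, their virtual classes agree.
\item[(iii)] If all points of $X$ have trivial stabilizer, $[X]^{\rm vir}_\Kk$ is represented by the zero sets of small generic perturbations of the section of $D_\Kk$. If moreover $\Kk$ is transverse, it is the fundamental class of the manifold $X$.
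\end{enumerate}
\end{theorem}

\begin{proof}
After a restriction, every stabilizer of a global chart is a subgroup of the stabilizer of a zero. So the charts and bordisms in Proposition~\ref{prop:global} stay within the odd case if $\Kk$ does. A map $X\to Y$ extends over the bordisms with zero set $[0,1]\times\Xx$, after a restriction. Hence $[D_\Kk,g]$ is independent of choices. Every element of $\Om_d(Y)\otimes\Z[\half]$ has the form $2^{-k}[N\to Y]$. This proves (i).

For (ii), a map $X^{01}\to Y$ extends to a restriction of the bordism in Proposition~\ref{prop:global}. The two ends therefore have the same class in $h_d(Y)$, and we apply $\theta$. For $X^{01}=[0,1]\times X$, push forward by the projection to $X$.

Part (iii) holds because $\theta$ sends manifolds to their own classes, and because the section $w$ of $D_\Kk$ is transverse wherever the $s_I$ are.
\end{proof}

This proves Theorem~A.

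\begin{proof}[Proof of Theorem~B]
In dimension $0$ the virtual moduli cycle lies in $\Om_0\otimes\La=\La$. It is additive, and it depends only on germs along the zero sets. By Theorem~\ref{thm:main} it is a count. Composing it with $\La\to A$ proves existence.

Conversely, suppose that a count exists and that $\Ff$ contains a group of even order. Then $\Ff$ contains $\Ga=\{\pm1\}$. Let $\Kk_0$ be the atlas with the single chart $U=E=\R$, $s(x)=x$, where $\Ga$ acts by sign on both $U$ and $E$. The standard orientation of $\rT U-E$ is invariant. Let $b$ be the count of $\Kk_0$. The cylinder $[0,1]\times\Kk_0$, with both ends regarded as incoming, shows that the oppositely oriented atlas has count $-b$.

Now consider the equivariant sections
$$
s_t(x)=(1-t)x+t(x^3-x),\qquad t\in[0,1],
$$
reparametrized to be constant in $t$ near the ends. Their total zero set is compact, so they form an oriented Kuranishi cobordism from $\Kk_0$ to the atlas with section $x^3-x$. The latter has two zeros modulo $\Ga$. The orbit $\{\pm1\}$ is free, transverse and positive, so it counts as $1$. Near $0$, the coordinate $x-x^3$ on $U$ and the map $-1$ on $E$ identify the chart with a restriction of $\Kk_0$, with the opposite orientation. Hence $b=1-b$. So $2b=1$ in $A$.
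\end{proof}

\appendix
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\section{Fundamental classes of orbifolds}\label{app}

The duality below is due to Cheng \cite{Ch} for $K(n)$, and was extended to $K(n)$-local theories in \cite{AMS1}. We derive it by the classical argument with the diagonal, because that argument characterizes the fundamental class and so gives Proposition~\ref{prop:mu} directly. Signs depend only on dimensions, are the same as for manifolds, and are suppressed.

Let $T$ be an oriented $m$-dimensional orbifold without boundary. After shrinking it around the compact sets in question, we can write $T=[P/G]$. The diagonal of $T$ is presented by the proper $G\times G$-equivariant immersion
$$
G\times P\to P\times P,\qquad (g,x)\mapsto(gx,x),
$$
whose normal bundle is the pullback of $\rT T$. Embed $G$ in a complex representation $\V$ of $G\times G$, so that this map factors through a closed embedding into $P\times P\times\V$. The Pontryagin--Thom collapse and the Thom isomorphism for $\V$ give its Gysin class
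$$
\delta_T\in M^m(T\times T,\ T\times T\less\Delta),
$$
where $\Delta$ is the diagonal of the coarse space. Gysin maps are compatible with transverse base change, composition and products, by the usual arguments \cite[\S1]{Qu} carried out equivariantly. Two presentations of $T$ are dominated by their fiber product over $T$, so base change shows that $\delta_T$ is independent of the presentation. For the same reasons,
\begin{equation}\label{eq:delta}
\delta_{T\times T'}=\delta_T\times\delta_{T'},\qquad (1\times j)^*\delta_T=(j\times1)_!\,\delta_{T'},
\end{equation}
where in the second formula $j:T'\to T$ is as in Proposition~\ref{prop:mu}(ii).

Choose a triangulation of $T$ whose open simplices are smoothly embedded in the isotropy strata \cite{Gr}.

\begin{lemma}\label{le:PD}
For finite subcomplexes $B\subset A$, the slant product with $\delta_T$ is an isomorphism
$$
\K_k(T\less B,\,T\less A)\longrightarrow\K^{m-k}(A,B).
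$$
\end{lemma}

\begin{proof}
The slant product factors through the localization $L$ because its target is $L$-local. It is compatible with the exact sequences of triples, as in \cite[\S6.2]{Sp}. By the five lemma we may therefore assume that $A\less B$ is a single open simplex $\sigma$.

A neighbourhood of $\sigma$ has the form $\sigma\times[V/\Ga]$, where $V$ is a representation of the stabilizer $\Ga$ and inherits a Thom class from $\rT T$. Excision and the Thom isomorphisms identify the two groups with $\K_*(\rB\Ga)$ and $\K^{-*}(\rB\Ga)$. On $(\sigma\times[V/\Ga])\times(\sigma\times[0/\Ga])$, the class $\delta_T$ is the product of three factors: the diagonal class of $\sigma$, the Thom class of $V$, and the transfer of $1$ along the finite covering $\rB\Ga\to\rB\Ga\times\rB\Ga$. So our map is the slant product with this transfer, which is the norm map
$$
L(M\wedge\rB\Ga_+)\longrightarrow F(\rB\Ga_+,LM).
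$$
For $K(n)$-localization, this map is an equivalence for every finite group, by Greenlees--Sadofsky and Hovey--Sadofsky \cite{GS,HS}; see \cite{St} for the formulation by the transfer. For the other two localizations $|\Ga|$ is invertible. Both sides are then $LM$, and the map is multiplication by $|\Ga|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mu}]
Let $A$ be a compact neighbourhood of $C$. Call $\mu\in\K_m(T,T\less A)$ {\it fundamental} if $\delta_T/\mu=1$ in $\K^0(A)$. Such classes exist, by Lemma~\ref{le:PD} applied to a finite subcomplex containing $A$.

Suppose that $\mu$ and $\mu'$ are fundamental over $A$ and $A'$. After subdivision, there is a finite subcomplex between $C$ and $A\cap A'$. By Lemma~\ref{le:PD}, the two classes agree over it. Hence all fundamental classes have the same image $\mu_C\in\K_m(T,T\less C)$.

Property (i) follows from this characterization. By \eqref{eq:delta}, a product of fundamental classes is fundamental, which proves (iii). Also by \eqref{eq:delta},
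$$
\delta_{T'}/j^!\mu=\bigl((j\times1)_!\,\delta_{T'}\bigr)/\mu=j^*(\delta_T/\mu)=1\quad\text{on }A\cap T',
$$
which proves (ii). For a manifold, the usual fundamental class is Poincar\'e dual to $1$, which proves (iv).
\end{proof}

\end{document}
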